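\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\der}{\partial}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The automorphisms of the algebra of polynomial
integro-differential operators: a short proof of Bavula's theorem}
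\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\mI_n$ be the algebra of integro-differential operators on a
polynomial algebra in $n$ variables over a field of characteristic
zero. A short, self-contained proof is given of Bavula's theorem
that its automorphism group is
$$\rG_n=S_n\ltimes \mT^n\ltimes \Inn (\mI_n).$$
The proof is the same for all $n$ and does not use the Jacobian
algebra or the classification of the ideals of $\mI_n$. The
permutation attached to an automorphism is detected by local
nilpotence. The remaining factor is inner because a linear map
commuting with the integrations is a polynomial in them. The unit
that implements an inner automorphism $\s$ turns out to be the
single product $\s (\der_1\cdots \der_n)^d(\Int_1\cdots \Int_n)^d$,
for any large $d$.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The algebras $\mI_n$ and $B_n$.
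\item The group $\rG_n$ and the homomorphism $\xi$.
\item An inversion formula and two further corollaries.
\end{enumerate}
\end{abstract}


\section{Introduction}

We fix a field $K$ of characteristic zero and put
$\N :=\{0,1,\ldots\}$ and $P_n:=K[x_1,\ldots ,x_n]$. The group of
units of an algebra $A$ is written $A^*$, and
$\omega_u(a):=uau^{-1}$ for $u\in A^*$. The value of a linear map
$a\in \End_K(P_n)$ at a polynomial $p$ is written $a*p$.

\medskip

{\it Definition}, \cite{algintdif}. The {\em algebra $\mI_n$ of
polynomial integro-differential operators} is generated inside
$\End_K(P_n)$ by the multiplications $x_i$, the derivatives
$\der_i:=\frac{\der}{\der x_i}$ and the integrations
$\Int_i:x^\alpha\mapsto (\alpha_i+1)^{-1}x_ix^\alpha$, where
$i=1,\ldots ,n$.

\medskip

The group $\rG_n:=\Aut_{K-{\rm alg}}(\mI_n)$ has three evident
subgroups: the group $S_n$ of permutations of the variables, the
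torus $\mT^n$ of their rescalings, and the group $\Inn (\mI_n)$ of
inner automorphisms. Let $\ga_n$ be the ideal generated by the
elements $1-\Int_i\der_i$, and let $B_n:=\mI_n/\ga_n$. This ideal is
$\rG_n$-invariant, so there is a homomorphism
$\xi :\rG_n\to \Aut_{K-{\rm alg}}(B_n)$. Our aim is a short proof of
all the statements of the main theorem of Bavula's paper
\cite[Theorem 5.5]{indifaut}.

\begin{itemize}
\item (Theorem \ref{main})
$\rG_n=S_n\ltimes \mT^n\ltimes \Inn (\mI_n)$,
$\;\ker (\xi )=\Inn (\mI_n)$ {\em and}
$\im (\xi )=S_n\ltimes \mT^n$.
\end{itemize}

The proof in \cite{indifaut}, which is the only one we know of for
$n\geq 2$, passes through the Jacobian algebra $\mA_n$, a
localization of $\mI_n$. Automorphisms are extended from $\mI_n$ to
$\mA_n$, the ideals of the two algebras are matched, and the group
$\Aut_{K-{\rm alg}}(B_n)$ is computed. The decisive fact, that an
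automorphism permutes the elements $H_i:=\der_ix_i$ modulo $\ga_n$,
is then taken from the description of the automorphisms of $\mA_n$
in \cite{jacaut}. That description rests on Fredholm indices, an
induction on $n$, and a growth argument for common eigenvalues.

For $n=1$, a separate proof is given in \cite[Section 4]{indifaut},
and Bavula later showed that all endomorphisms of $\mI_1$ are
automorphisms \cite{dixI1}. The automorphism group of the subalgebra
$\mS_n$ generated by the $\der_i$ and the $\Int_i$ has the same
shape as $\rG_n$ \cite{shrekaut}. For $\mS_1$, see also Gerritzen
\cite{Ger}, and the treatment by infinite matrices due to Alahmedi,
Alsulami, Jain and Zelmanov \cite{AAJZ}.

The saving in the present proof comes from never examining the
elements $\s (H_i)$. It suffices to prove two statements about the
integrations. In \cite{indifaut} both are corollaries of the main
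theorem; here they are proved directly.

\begin{itemize}
\item (Proposition \ref{perm}) {\em Modulo $\ga_n$, an automorphism
permutes the integrations up to nonzero scalars.}
\item (Proposition \ref{inner}) {\em An automorphism is inner iff it
fixes the integrations modulo $\ga_n$.}
\end{itemize}

The argument also replaces the two formulae of \cite{indifaut} for
the conjugating unit and its inverse, which are sums over the
subsets of $\{1,\ldots ,n\}$, by single products.

\begin{itemize}
\item (Corollary \ref{formula}) {\em Let $D:=\der_1\cdots\der_n$ and
$J:=\Int_1\cdots\Int_n$. If $\s$ is inner and $d$ is large then
$\s =\omega_\vp$, where $\vp =\s (D)^dJ^d$ and
$\vp^{-1}=D^d\s (J)^d$.}
\end{itemize}

{\bf Ideas taken from earlier work}. The homomorphism $\xi$ and the
realization of $\s$ as conjugation by a linear map $\vp$ of $P_n$
are used as in \cite{shrekaut, jacaut, indifaut}. The idea of
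recovering $\vp$ from its values on monomials with large exponents,
by applying the operators $\s (\der_i)$, comes from the proof of
\cite[Theorem 5.5.(4)]{indifaut}. Commutators with the shift
operators serve as a test of membership in $\mS_n$ in
\cite[Section 6]{shrekaut}. The statements of Lemmas \ref{quot},
\ref{spatial} and \ref{units} are known \cite{algintdif, indifaut},
but we prove them from the definitions. The only result quoted
without proof is the Hilbert Basis Theorem for skew Laurent rings.

Section \ref{ALG} contains two preparatory lemmas, Section \ref{GRP}
the proof of the theorem, and Section \ref{COR} some consequences.


\section{The algebras $\mI_n$ and $B_n$}\label{ALG}

This section describes the factor algebra $B_n$ and shows that every
automorphism of $\mI_n$ is induced by a linear bijection of $P_n$.

\medskip

{\bf The action on divided powers}. Put
$x^{[\alpha ]}:=\prod_ix_i^{\alpha_i}/\alpha_i!$ for
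$\alpha\in\N^n$, and $x^{[\alpha ]}:=0$ for
$\alpha\in\Z^n\setminus\N^n$. For $\beta\in\Z^n$, put
$v_\beta :=\prod_{\beta_i>0}\Int_i^{\beta_i}
\prod_{\beta_i<0}\der_i^{-\beta_i}$. Then
\begin{equation}\label{act}
v_\beta *x^{[\alpha ]}=x^{[\alpha +\beta ]},\qquad
H_i*x^{[\alpha ]}=(\alpha_i+1)x^{[\alpha ]}\qquad (\alpha\in\N^n).
\end{equation}
Hence
\begin{equation}\label{rel}
\der_i\Int_i=1,\qquad H_i\Int_i=\Int_i(H_i+1),\qquad x_i=\Int_iH_i.
\end{equation}
So the elements $\der_i,\Int_i,H_i$ generate $\mI_n$. Generators
with different indices commute, and the decomposition
$P_n=K[x_1]\otimes\cdots\otimes K[x_n]$ identifies $\mI_n$ with
$\mI_1^{\otimes n}$. The operator $e_i:=1-\Int_i\der_i$ is the
substitution $x_i=0$.

The elements $D=\der_1\cdots\der_n$ and $J=\Int_1\cdots\Int_n$
satisfy $D^dJ^d=1$ for all $d\in\N$. The space $J^d*P_n$ is spanned
by the $x^{[\alpha ]}$ with all $\alpha_i\geq d$. Thus $aJ^d=bJ^d$
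means that $a$ and $b$ agree on these monomials.

\medskip

{\bf The factor algebra $B_n$}. By definition, $\ga_n$ is the ideal
generated by $e_1,\ldots ,e_n$. (It is the unique maximal ideal of
$\mI_n$ \cite{algintdif}, but this will not be needed.) We write
$a\equiv b$ for $a-b\in\ga_n$. The image $z_i$ of $\Int_i$ in $B_n$
is invertible, its inverse being the image of $\der_i$. So the image
of $v_\beta$ is $z^\beta :=z_1^{\beta_1}\cdots z_n^{\beta_n}$.

\begin{lemma}\label{quot}
\begin{enumerate}
\item If $a\equiv b$ then $aJ^d=bJ^d$ for all large $d$.
\item $B_n=\bigoplus_{\beta\in\Z^n}z^\beta K[H_1,\ldots ,H_n]$ is a
skew Laurent extension of a polynomial algebra. It is a right
Noetherian domain, and
$B_n^*=\{ cz^\beta \,|\, c\in K^*,\ \beta\in\Z^n\}$.
\item $\s (\ga_n)=\ga_n$ for all $\s\in\rG_n$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The elements $a\in\mI_n$ with $aJ^d=0$ for all large
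$d$ form a left ideal that contains each $e_i$. It is also a right
ideal, since each of $\der_i,\Int_i,H_i$ maps $J^{d+1}*P_n$ into
$J^d*P_n$. So it contains $\ga_n$.

2. By (\ref{rel}), every element of $B_n$ is the image of a finite
sum $a=\sum_\beta v_\beta f_\beta (H_1,\ldots ,H_n)$ with
polynomials $f_\beta$. If $a\equiv 0$ then statement 1 and
(\ref{act}) give
$$\sum_\beta f_\beta (\alpha_1+1,\ldots ,\alpha_n+1)\,
x^{[\alpha +\beta ]}=0$$
whenever all $\alpha_i$ are large. As $K$ has characteristic zero,
all $f_\beta$ are zero. Together with (\ref{rel}), this proves the
first assertion.

Order $\Z^n$ lexicographically. When two nonzero elements of $B_n$
are multiplied, their highest exponents $\beta$ add, and so do their
lowest ones. Hence $B_n$ is a domain, and a unit consists of a
single term $z^\beta f$ with $f$ an invertible polynomial, i.e.\
$f\in K^*$. Finally, if $\tau$ is an automorphism of a right
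Noetherian ring $R$ then $R[z,z^{-1};\tau ]$ is right Noetherian
\cite[Theorem 1.4.5]{MR}. Apply this $n$ times.

3. In the domain $B_n$ one-sided inverses are two-sided. So
$\s (\der_i)\s (\Int_i)=1$ implies $\s (\Int_i)\s (\der_i)\equiv 1$,
that is, $\s (e_i)\in\ga_n$. Thus $\s (\ga_n)\subseteq\ga_n$, and
the same holds for $\s^{-1}$. $\Box$

\medskip

{\bf Automorphisms as conjugations}. The next lemma is
\cite[Corollary 3.3.(2)]{indifaut}. The proof is the classical one
for primitive rings with a minimal one-sided ideal, cf.\
\cite[Chapter IV]{Jac}.

\begin{lemma}\label{spatial}
For each $\s\in\rG_n$ there is a linear bijection $\vp :P_n\to P_n$
such that $\s (a)=\vp a\vp^{-1}$ for all $a\in\mI_n$.
\end{lemma}

{\it Proof}. The $\mI_n$-module $P_n$ is simple, because $1$
generates it and every nonzero polynomial can be differentiated to a
nonzero constant. The operator $e:=e_1\cdots e_n$ sends $p$ to
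$p(0)$, so $a*1=0$ implies $ae=0$. Choose $q\in P_n$ with
$\s (e)*q\neq 0$. Then
$$\vp :P_n\to P_n,\qquad a*1\mapsto \s (ae)*q\qquad (a\in\mI_n),$$
is a well-defined nonzero linear map, and $\vp a=\s (a)\vp$ for all
$a\in\mI_n$. Its kernel is a submodule, and so is its image since
$\s$ is onto. Hence $\vp$ is bijective. $\Box$


\section{The group $\rG_n$ and the homomorphism $\xi$}\label{GRP}

In this section the main theorem is proved. The decomposition of
$\rG_n$ follows from Propositions \ref{perm} and \ref{inner} alone.
Lemma \ref{units} is needed only for the statements about $\xi$.

\medskip

{\bf The subgroup $S_n\ltimes\mT^n$}. For $s\in S_n$ and
$\lambda\in K^{*n}$, conjugation by the substitutions
$x_i\mapsto x_{s(i)}$ and $x_i\mapsto\lambda_ix_i$ of $P_n$ gives
automorphisms $s$ and $t_\lambda$ of $\mI_n$. The products
$st_\lambda$ form the subgroup $S_n\ltimes\mT^n$ of $\rG_n$, and
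\begin{equation}\label{st}
st_\lambda :\quad \Int_i\mapsto\lambda_i\Int_{s(i)},\quad
\der_i\mapsto\lambda_i^{-1}\der_{s(i)},\quad H_i\mapsto H_{s(i)}.
\end{equation}
By Lemma \ref{quot}.(3), each $\s\in\rG_n$ induces an automorphism
$\xi (\s )$ of $B_n$.

\begin{proposition}\label{perm}
For each $\s\in\rG_n$ there are $s\in S_n$ and $\lambda\in K^{*n}$
such that $\s (\Int_i)\equiv\lambda_i\Int_{s(i)}$ for
$i=1,\ldots ,n$.
\end{proposition}

{\it Proof}. By Lemma \ref{quot}.(2), $\xi (\s )$ acts on the group
$B_n^*/K^*\simeq\Z^n$ by a matrix $A\in\GL_n(\Z )$. This means that
$$\s (v_\beta )\equiv c_\beta v_{A\beta},\qquad
c_\beta\in K^*,\quad \beta\in\Z^n.$$
Suppose that $A\beta\in\N^n$. By Lemma \ref{quot}.(1), there is $d$
such that $\s (v_\beta )*x^{[\alpha ]}=c_\beta x^{[\alpha +A\beta ]}$
whenever all $\alpha_i\geq d$. Adding $A\beta$ preserves this
condition on $\alpha$. So, for such $\alpha$,
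$$\s (v_\beta )^k*x^{[\alpha ]}
=c_\beta^k\,x^{[\alpha +kA\beta ]}\neq 0
\quad\text{for all } k\in\N .$$
Thus $\s (v_\beta )$ is not locally nilpotent on $P_n$. By Lemma
\ref{spatial}, neither is $v_\beta$. This forces $\beta\in\N^n$,
because $v_\beta$ lowers the degree in $x_i$ if $\beta_i<0$.

We have shown that $A^{-1}\N^n\subseteq\N^n$. The same argument for
$\s^{-1}$ gives $A\N^n\subseteq\N^n$. So $A$ is an automorphism of
the monoid $\N^n$. It therefore permutes the indecomposable elements
of $\N^n$, which are the standard basis vectors. $\Box$

\medskip

{\bf The subgroup $\Inn (\mI_n)$}.

\begin{proposition}\label{inner}
An automorphism $\s\in\rG_n$ is inner iff $\s (\Int_i)\equiv\Int_i$
for $i=1,\ldots ,n$.
\end{proposition}

{\it Proof}. $(\Rightarrow )$ By Lemma \ref{quot}.(2), every unit of
$B_n$ commutes with $z_1,\ldots ,z_n$.

$(\Leftarrow )$ Let $\vp$ be as in Lemma \ref{spatial}. We show that
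$\vp$ and $\vp^{-1}$ belong to $\mI_n$. Applying $\s^{-1}$ to the
hypothesis gives $\s^{-1}(\Int_i)\equiv\Int_i$. By Lemma
\ref{quot}.(1), we can choose $d$ with
$\s^{-1}(\Int_i)J^d=\Int_iJ^d$ for all $i$. Then the linear map
$\psi :=\vp J^d$ commutes with the integrations:
$$\Int_i\,\psi =\vp\,\s^{-1}(\Int_i)J^d=\vp\,\Int_iJ^d
=\psi\,\Int_i.$$
Since $x^{[\alpha ]}=v_\alpha *1$ for $\alpha\in\N^n$, there is
$g\in K[\Int_1,\ldots ,\Int_n]$ with $g*1=\psi *1$. The map
$\psi -g$ kills $1$ and commutes with the integrations, so it kills
every $x^{[\alpha ]}$. Thus
\begin{equation}\label{poly}
\vp J^d=g\in K[\Int_1,\ldots ,\Int_n],
\end{equation}
and therefore
$$\vp =\vp D^dJ^d=\s (D)^d\,\vp J^d=\s (D)^dg\in\mI_n.$$
The same argument for the pair $\s^{-1}$, $\vp^{-1}$ gives
$\vp^{-1}\in\mI_n$. $\Box$

\medskip

{\bf The group of units of $\mI_n$}. Let
$(1+\ga_n)^*:=\mI_n^*\cap (1+\ga_n)$. The next lemma is due to
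Bavula \cite{algintdif}. We prove it by the familiar argument that
an invertible operator has index zero, with ranks over $B_{n-1}$ in
place of dimensions.

\begin{lemma}\label{units}
$\mI_n^*=K^*\times (1+\ga_n)^*$.
\end{lemma}

{\it Proof}. Let $u\in\mI_n^*$. By Lemma \ref{quot}.(2), after
multiplying $u$ by a scalar we have $u\equiv v_\gamma$ for some
$\gamma\in\Z^n$. We must show that $\gamma =0$, and by symmetry it
is enough to show that $\gamma_1=0$. By Lemma \ref{quot}.(1), for
large $d$,
$$uJ^d=v_\gamma J^d=v_\delta ,\qquad\text{where }
\delta :=\gamma +(d,\ldots ,d)\in\N^n.$$
Write $\mI_n=\mI_1\otimes\mI_{n-1}$ and put $B:=B_{n-1}$, with the
convention $\mI_0=B_0=K$. Let $\mI_1$ act on $K[x_1]$ as usual, and
let $\mI_{n-1}$ act on $B$ by left multiplication. Then $\mI_n$ acts
by endomorphisms on the free right $B$-module
$$M:=K[x_1]\otimes B=\bigoplus_{k\geq 0}x_1^{[k]}\otimes B.$$
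The elements $\Int_2,\ldots ,\Int_n$ become units in $B$. So, for
$\alpha\in\N^n$, we have
$v_\alpha M=\bigoplus_{k\geq\alpha_1}x_1^{[k]}\otimes B$ and
$M/v_\alpha M\simeq B^{\alpha_1}$. The automorphism $u$ of $M$ maps
$J^dM$ onto $v_\delta M$. Hence $B^d\simeq B^{d+\gamma_1}$ as right
$B$-modules. If $\gamma_1\neq 0$, projecting the module of larger
rank onto the other would give a surjective, non-injective
endomorphism of a Noetherian module, which is impossible. $\Box$

\begin{theorem}\label{main}
{\rm (Bavula, \cite[Theorem 5.5]{indifaut})}
\begin{enumerate}
\item $\rG_n=S_n\ltimes\mT^n\ltimes\Inn (\mI_n)$.
\item $\rG_n=S_n\ltimes\mT^n\ltimes\ker (\xi )$.
\item $\xi$ maps $S_n\ltimes\mT^n$ isomorphically onto $\im (\xi )$.
\item $\ker (\xi )=\Inn (\mI_n)$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $\s\in\rG_n$, and take $s$ and $\lambda$ from
Proposition \ref{perm}. By (\ref{st}), the automorphism
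$(st_\lambda )^{-1}\s$ fixes every $\Int_i$ modulo $\ga_n$, so it is
inner by Proposition \ref{inner}. If some $st_\lambda$ is itself
inner then the same proposition gives $\lambda_iz_{s(i)}=z_i$ for
all $i$, whence $st_\lambda =\id$ by Lemma \ref{quot}.(2). So
$S_n\ltimes\mT^n$ is a complement to the normal subgroup
$\Inn (\mI_n)$.

4. Proposition \ref{inner} gives $\ker (\xi )\subseteq\Inn (\mI_n)$,
and Lemma \ref{units} gives the opposite inclusion.

Statements 2 and 3 are immediate from statements 1 and 4. $\Box$


\section{An inversion formula and two further corollaries}\label{COR}

The proof of the theorem is now finished. Here we make the
decomposition explicit and recover the results that accompany it in
\cite{indifaut}.

\medskip

{\bf The conjugating unit and its inverse}.

\begin{corollary}\label{formula}
\begin{enumerate}
\item Let $\s =\omega_\vp$ with $\vp\in (1+\ga_n)^*$. Let $d\in\N$
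satisfy $\s (\Int_i)J^d=\Int_iJ^d$ for all $i$, as every large $d$
does. Then
\begin{equation}\label{phi}
\vp =\s (D)^dJ^d,\qquad \vp^{-1}=D^d\s (J)^d.
\end{equation}
\item The homomorphism $(1+\ga_n)^*\to\Inn (\mI_n)$,
$\vp\mapsto\omega_\vp$, is bijective.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. By (\ref{poly}) for the pair $\s^{-1}$, $\vp^{-1}$,
the element $\vp^{-1}J^d$ lies in $K[\Int_1,\ldots ,\Int_n]$. This
algebra embeds into $B_n$ by Lemma \ref{quot}.(2), and
$\vp^{-1}J^d\equiv J^d$. Hence $\vp^{-1}J^d=J^d$, that is,
$\vp J^d=J^d$. Now
$$\s (D)^dJ^d=\vp D^d\vp^{-1}J^d=\vp ,\qquad
D^d\s (J)^d=D^d\vp J^d\vp^{-1}=\vp^{-1}.$$

2. The map is onto by Lemma \ref{units} and injective by statement
1. $\Box$

\medskip

For an arbitrary $\s\in\rG_n$, read off $s$ and $\lambda$ from
$\s (\Int_i)\equiv\lambda_i\Int_{s(i)}$ and put
$\tau :=(st_\lambda )^{-1}\s$. Applying (\ref{phi}) to $\tau$ gives,
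for large $d$, the inversion formula
$$\s^{-1}(a)=D^d\,\tau (J)^d\cdot (st_\lambda )^{-1}(a)\cdot
\tau (D)^dJ^d,\qquad a\in\mI_n.$$

{\bf Rigidity}.

\begin{corollary}\label{rigid}
{\rm \cite[Theorem 3.6]{indifaut}} Two automorphisms of $\mI_n$ are
equal if they agree on all the $\Int_i$, or on all the $\der_i$, or
on all the $x_i$.
\end{corollary}

{\it Proof}. We may assume that the automorphisms are $\s$ and
$\id$. In the first two cases $\xi (\s )$ fixes every $z_i$, so
$\s =\omega_\vp$ with $\vp\in (1+\ga_n)^*$, and one of the formulae
(\ref{phi}) gives $\vp =1$. In the third case we argue as in
\cite{indifaut}. The map $\vp$ of Lemma \ref{spatial} commutes with
every $x_i$, so it is multiplication by the polynomial $\vp *1$.
This polynomial is constant because $\vp$ is onto. $\Box$

\medskip

{\bf The subgroups $\GL_\infty (K)$}. Let $M_\infty (K)$ be the
algebra of $\N\times\N$ matrices with finitely many nonzero entries.
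For an algebra $R$ without $1$, let $U(R)$ be the group of units of
the monoid $1+R$, and put $\GL_\infty (K):=U(M_\infty (K))$.

\begin{corollary}\label{GL}
{\rm \cite{indifaut, shrekaut}}
\begin{enumerate}
\item $\rG_1\simeq\mT^1\ltimes\GL_\infty (K)$.
\item $\rG_n$ contains a subgroup
$S_n\ltimes\mT^n\ltimes (\GL_\infty (K)\ltimes\cdots\ltimes
\GL_\infty (K))$ with $2^n-1$ factors $\GL_\infty (K)$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. The elements $\Int_1^ke_1\der_1^l$ of $\ga_1$ are
the matrix units for the basis $\{x_1^{[k]}\}$. Their span
$F\simeq M_\infty (K)$ is an ideal of $\mI_1$, since the matrices of
$\der_1,\Int_1,H_1$ have at most one nonzero entry in each row and
column. So $\ga_1=F$. Now apply Theorem \ref{main} and Corollary
\ref{formula}.(2).

2. For $\emptyset\neq I\subseteq\{1,\ldots ,n\}$, let
$F_I\subseteq\ga_n$ be the tensor product with $F$ in the places
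$i\in I$ and $K$ in the others. Then $F_I\simeq M_\infty (K)$,
$F_IF_{I'}\subseteq F_{I\cup I'}$, and the sum of the $F_I$ is
direct because $K\cap F=0$. List these subsets as
$I_1,\ldots ,I_{2^n-1}$ in order of non-decreasing size, and put
$R_k:=\bigoplus_{l\geq k}F_{I_l}$. The algebra $R_k$ is the direct
sum of its subalgebra $F_{I_k}$ and its ideal $R_{k+1}$, so
$U(R_k)\simeq\GL_\infty (K)\ltimes U(R_{k+1})$. The subgroup
$U(R_1)$ of $(1+\ga_n)^*$ is stable under $S_n\ltimes\mT^n$. The
claim follows from Theorem \ref{main} and Corollary
\ref{formula}.(2). $\Box$


\end{document}
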